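\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\bs}{\mathord{!}}
\newcommand{\lt}[3]{\mathrm{let}\;#1\;\mathrm{be}\;\bs #2\;\mathrm{in}\;#3}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ex}[1]{{#1}^{\circ}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\TV}{\mathit{TV}}
\newcommand{\no}{\mathit{no}}
\newcommand{\redun}{\rightarrow^{1}}
\newcommand{\redstar}{\rightarrow^{\star}}

\title{Soft lambda-calculus: a short proof of\\ polytime reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baillot and Mogbil proved that in soft lambda-calculus every reduction
sequence from a term $t$ of depth $d$ has length at most $|t|^{3(d+1)}$.
We give a short, self-contained proof of this theorem. Once each box is
replaced by a tuple of copies of its content, reduction copies nothing
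and no variable ever leaves the scope of a binder. Every step,
commutations included, then lowers the number of pairs made of a binder
and a variable occurrence outside its scope. This yields the better
bound $|t|^{2(d+1)}/4$, and an example shows that its degree is optimal.
\end{abstract}

\section{Introduction}\label{introduction}

Implicit computational complexity looks for programming disciplines
that guarantee a bound on resources by the mere form of a program. For
polynomial time, one family of such disciplines restricts recursion
(\cite{BC92}). Another restricts duplication, through the modalities of
Linear logic (\cite{Gir87}). The second family includes Bounded linear
logic (\cite{GSS92}), Light linear logic (\cite{Gir98}) and Lafont's
Soft linear logic (\cite{Laf04}).

Following the example of Terui's light affine lambda-calculus
(\cite{Ter01}), Baillot and Mogbil turned Soft logic into a term
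language, \emph{soft lambda-calculus} (\cite{BM04}). Their main theorem
says that, at fixed depth, the length of all reduction sequences is
polynomial in the size of the term. It needs no typing assumption, and it
covers the two rules that commute \emph{let} expressions.

Their proof relies first on three substitution lemmas, which show that
the class of terms is closed under reduction. It then adapts Lafont's
weight, which is shown to decrease under the two computation rules by
means of a further substitution lemma. The weight is blind to
commutations, so these get a second measure. Finally a reduction
sequence is cut into alternating rounds, and the two estimates are
multiplied. Polynomial bounds for Soft logic have also been obtained by
weighing type derivations (\cite{GR07}), by context semantics
(\cite{DL06}) and by quantitative realizability (\cite{Bru12}). These
results concern other syntaxes, and to apply them here one would still
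have to account for untyped terms and their commutations.

The proof below uses one translation and one count. The translation
makes all copies in advance: it replaces $\bs u$ by $\tup{u,\dots,u}$.
After that, reduction only moves and erases subterms, and we count the
pairs made of a binder and a variable occurrence outside its scope. No
step creates such a pair, and every step destroys one. We need no
inequality about substitution, no second measure and no rounds. We do
not even need to know that the reducts of a term are terms.

Both ingredients have a history. The reading of $\bs A$ as finitely many
copies of $A$ goes back to Girard's approximation theorem (\cite{Gir87})
and underlies \cite{GSS92} and \cite{Laf04}. Indeed, Lafont's weight is
in essence the size of our translation. Our tuple calculus is a variant
of the affine polyadic calculi of Mazza (\cite{Maz12}) and of Mazza,
Pellissier and Vial (\cite{MPV18}). Copying in advance is also used to
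bound sizes in light calculi (\cite{Ter01}, \cite{Mad12}). Measuring
what lies outside the scope of a \emph{let} is the idea of the
commutation measure of \cite{BM04}, adapted there from \cite{Ter01}, and
is akin to the classical treatment of rotations in binary trees
(\cite{HT72}). Our contribution is to notice that such a count, taken
after the translation and over all binders, decreases under \emph{all}
the rules, and so proves the theorem by itself.

\textbf{Outline}. Section~\ref{calculus} recalls the definitions.
Section~\ref{bounds} contains the whole proof and uses no outside
result. Section~\ref{example}, which is not needed for the theorem,
shows that the degree obtained cannot be lowered.

\section{Soft lambda-calculus}\label{calculus}

The calculus is that of \cite{BM04}. Its \emph{pseudo-terms} are:
$$t ::= x \mid \la x.t \mid (t\;t') \mid \bs t \mid \lt{t}{x}{t'}.$$
A subterm $\bs u$ is called a \emph{box}. A \emph{leaf} is an occurrence
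of a variable as a subterm, and a \emph{binder} is an occurrence of
$\la$ or of \emph{let}. In $\la x.s$ and in $\lt{u}{x}{s}$, the
\emph{scope} of the outermost binder is $s$, and this binder binds the
free occurrences of $x$ in $s$. As usual, bound variables are renamed so
as to avoid clashes. We write $\FV(t)$ for the set of free variables of
$t$, and $\no(x,t)$ for the number of free occurrences of $x$ in $t$.

The \emph{size} $|t|$ is the total number of leaves, binders and boxes
of $t$. The \emph{depth} of $t$ is the largest number of nested boxes in
$t$.

\begin{definition}\label{defterms}
The \emph{terms} $t$, and their sets $\TV(t)\subseteq\FV(t)$ of
\emph{temporary variables}, are generated by the following table, in
which $s$, $t_1$, $t_2$ are terms.
$$\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
t & \mbox{conditions} & \TV(t)\\ \hline
x & \mbox{none} & \emptyset\\[2pt]
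\la x.s & x\notin\TV(s),\ \no(x,s)\leq 1 & \TV(s)\\[2pt]
\bs s & \TV(s)=\emptyset, & \FV(s)\\
 & \no(x,s)=1 \mbox{ for all } x\in\FV(s) & \\[2pt]
(t_1\;t_2) & (*) & \TV(t_1)\cup\TV(t_2)\\[2pt]
\lt{t_1}{x}{t_2} & (*) & \TV(t_1)\cup(\TV(t_2)\setminus\{x\})
\end{array}$$
Here $(*)$ stands for
$\TV(t_1)\cap\FV(t_2)=\FV(t_1)\cap\TV(t_2)=\emptyset$.
\end{definition}

One-step reduction $\redun$ applies a rule of Figure~\ref{rules}
anywhere in a pseudo-term, and $\redstar$ is its reflexive and
transitive closure. Substitution avoids capture, and in the two
\emph{commutation} rules $y$ is not free in $t_3$.

\begin{figure}[ht]
\begin{center}
\fbox{$\begin{array}{l@{\quad}l}
(\beta) & ((\la x.s)\;u)\ \redun\ s[u/x]\\
(\mathrm{bang}) & \lt{\bs u}{x}{s}\ \redun\ s[u/x]\\
(\mathrm{com1}) & \lt{(\lt{t_1}{y}{t_2})}{x}{t_3}\\
 & \qquad\redun\ \lt{t_1}{y}{(\lt{t_2}{x}{t_3})}\\
(\mathrm{com2}) & ((\lt{t_1}{y}{t_2})\;t_3)\ \redun\ \lt{t_1}{y}{(t_2\;t_3)}
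\end{array}$}
\end{center}
\caption{Reduction rules}\label{rules}
\end{figure}

\section{Bounds on the reduction}\label{bounds}

Throughout this section $n\geq 1$ is a fixed integer.

\subsection{Reduction without copying}

\emph{Polyadic terms} are built like pseudo-terms, with $n$-tuples
$\tup{e_1,\dots,e_n}$ in place of boxes. Note that each of them has at
least one leaf.

\begin{definition}
A polyadic term is \emph{affine} if each $\la$ in it binds at most one
leaf and each \emph{let} binds at most $n$ leaves.
\end{definition}

An affine term is reduced by applying, in any context, $(\beta)$,
(com1), (com2) or the rule
$$(\mathrm{tuple})\qquad \lt{\tup{u_1,\dots,u_n}}{x}{s}\ \Rightarrow\ s',$$
where $s'$ is $s$ with its $i$-th free occurrence of $x$ replaced by
$u_i$, for each $i\leq\no(x,s)$, without capture. We write
$e\Rightarrow e'$ for such a step.

Since $e$ is affine, the step copies nothing. We can therefore regard
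the binders and leaves of $e'$ as a subset of those of $e$, and say that
they \emph{survive}. Formally, one gives them distinct labels, which the
rules carry along. In $(\beta)$ and (tuple), the binder of $x$ and the
leaves it binds do not survive, and neither do the unused arguments. In
a commutation everything survives.

The quantity we shall count is the cardinality of
$$S(e)=\{(p,q)\mid p \mbox{ is a binder of } e,\
 q \mbox{ is a leaf of } e \mbox{ outside the scope of } p\}.$$

\begin{proposition}\label{key}
If $e$ is affine and $e\Rightarrow e'$, then $e'$ is affine and
$S(e')\subsetneq S(e)$.
\end{proposition}

\begin{proof}
Give the binders of $e$ names that differ from each other and from the
free variables. The step then requires no renaming. A leaf bound by $p$
in $e'$ bears the name of $p$, so it was bound by $p$ in $e$. Hence $e'$
is affine.

For the inclusion, we check that \emph{the scope of a surviving binder
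$p$ loses no surviving leaf}.
\begin{itemize}
\item If $p$ is outside the redex, its scope either contains the redex
or is disjoint from it, and the claim is clear.
\item If $p$ is in one of the subterms $s,u,u_i,t_i$ named in the rule,
its scope is moved in one piece. At most some leaves $x$ are replaced in
it, and these do not survive.
\item Otherwise $p$ is a \emph{let} displayed in a commutation rule. The
scope of the binder of $y$ grows from $t_2$ to a term containing both
$t_2$ and $t_3$. In (com1) the scope of the binder of $x$ remains $t_3$.
\end{itemize}

It remains to find a pair $(p,q)\in S(e)\setminus S(e')$. For $(\beta)$
and (tuple), take the binder of $x$ and a leaf of $u$, respectively of
$u_1$: the binder disappears. For a commutation, take the binder of $y$
and a leaf of $t_3$: the leaf enters the scope. \qed
\end{proof}

\subsection{Expansion of terms}

\begin{definition}
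The \emph{expansion} $\ex{t}$ of a pseudo-term $t$ is the polyadic term
given by $\ex{(\bs u)}=\tup{\ex{u},\dots,\ex{u}}$, with $n$ components,
all other constructors being left unchanged.
\end{definition}

For instance, with $n=2$, the pseudo-terms $\lt{\bs u}{x}{(x\;x)}$ and
$\lt{\bs u}{x}{\bs x}$ expand to
$$\lt{\tup{\ex{u},\ex{u}}}{x}{(x\;x)}
\qquad\mbox{and}\qquad
\lt{\tup{\ex{u},\ex{u}}}{x}{\tup{x,x}}.$$
In both cases two copies of $\ex{u}$ are ready for the two leaves $x$.
The following lemma is the only place where Definition~\ref{defterms} is
used.

\begin{lemma}\label{affine}
If $t$ is a term in which each \emph{let} binds at most $n$ leaves, then
$\ex{t}$ is affine.
\end{lemma}

\begin{proof}
Expansion does not change the set of free variables. We first show, by
induction on a term $s$, that
\begin{equation}\label{occ}
\no(z,\ex{s})=
\begin{cases}
n & \mbox{if } z\in\TV(s),\\
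\no(z,s) & \mbox{otherwise.}
\end{cases}
\end{equation}
Variables and abstractions are immediate. In an application or a
\emph{let}, if $z$ is temporary in one of the two components, then by
$(*)$ it is not free in the other, so the count is $n+0$. If it is
temporary in neither, the two counts are unchanged. For $s=\bs u$, a
variable $z\in\TV(s)=\FV(u)$ occurs once in $u$ and is not temporary in
$u$. So it occurs once in $\ex{u}$ and $n$ times in $\ex{s}$. The other
variables do not occur free at all.

Now each binder of $\ex{t}$ is a copy of a binder of $t$. If the latter
has variable $x$ and scope $s$, the copy binds $\no(x,\ex{s})$ leaves.
For a $\la$ we have $x\notin\TV(s)$, so by (\ref{occ}) this number is
$\no(x,s)\leq 1$. For a \emph{let} it is either $n$ or $\no(x,s)\leq n$.
\qed
\end{proof}

\begin{lemma}\label{simulation}
Let $t$ be a pseudo-term such that $\ex{t}$ is affine. If $t\redun t'$,
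then $\ex{t}$ reduces to $\ex{(t')}$ in one or more $\Rightarrow$ steps,
and $\ex{(t')}$ is affine.
\end{lemma}

\begin{proof}
Let $r$ be the redex and $r'$ its contractum. Expansion acts constructor
by constructor and fixes variables, so
$\ex{(s[u/x])}=\ex{s}[\ex{u}/x]$. It follows that
$\ex{r}\Rightarrow\ex{(r')}$. The rule used is the same, except that
(bang) becomes (tuple) with all the $u_i$ equal to $\ex{u}$.

If $r$ lies in $j$ boxes, then $\ex{(t')}$ is obtained from $\ex{t}$ by
replacing $n^j\geq 1$ disjoint copies of $\ex{r}$ with $\ex{(r')}$.
Contract these copies one after the other. By Proposition~\ref{key} the
term stays affine throughout. \qed
\end{proof}

\begin{theorem}[Polytime reduction]\label{main}
Let $t$ be a term of depth $d$. Every reduction sequence from $t$ has
length at most $P_d(|t|)$, where $P_d(X)=X^{2(d+1)}/4$.

More precisely, if $n\geq 1$ and each \emph{let} of $t$ binds at most
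$n$ leaves, then the length is at most $(|t|\,n^d)^2/4$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{affine} and~\ref{simulation}, a sequence of $k$ steps
from $t$ gives a sequence of at least $k$ steps from the affine term
$\ex{t}$. By Proposition~\ref{key}, $k$ is then at most the cardinality
of $S(\ex{t})$. So $k\leq b\,l$, where $b$ and $l$ are the numbers of
binders and of leaves of $\ex{t}$. Each binder or leaf of $t$ has at
most $n^d$ copies in $\ex{t}$, so $b+l\leq|t|\,n^d$ and
$$k\ \leq\ b\,l\ \leq\ (b+l)^2/4\ \leq\ (|t|\,n^d)^2/4.$$
For the first statement take $n=|t|$. \qed
\end{proof}

\begin{remark}
The size of reducts is bounded as well. Count a tuple as one symbol,
like a box. No $\Rightarrow$ step increases the size, so $t\redstar t'$
implies $|t'|\leq|\ex{(t')}|\leq|\ex{t}|\leq|t|\,n^d$.
\end{remark}

\begin{corollary}[Strong normalization]
No term has an infinite reduction sequence.
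\end{corollary}

\section{Example: long reduction sequences}\label{example}

\begin{proposition}\label{lower}
For all $d\geq 0$ and $m\geq 1$, there is a closed term of depth $d$ and
size $(d+5)m+4d+4$ with a reduction sequence of length at least
$m^{2(d+1)}/2$. Hence no polynomial of degree less than $2(d+1)$ can
replace $P_d$ in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $I=\la v.v$ and $C[u]=((\lt{I}{x}{u})\;I)$, with $x$ fresh. Write
$C^k$ for the $k$-th iterate of $C$, and put
$$F_0=\la y.C^m[y],\qquad
F_{i+1}=\lt{\bs F_i}{g}{\la y.(g\;(g\,\dots(g\;y)\dots))},$$
with $m$ leaves $g$. Each $F_i$ is a closed term of depth $i$ and size
$5m+2+i(m+4)$. So $(F_d\;I)$ has the stated depth and size.

For closed $u$, a (bang) step and a $(\beta)$ step take $(F_{i+1}\;u)$
to the $m$-fold application $(F_i\;(F_i\,\dots(F_i\;u)\dots))$. By
induction on $i$ we get $(F_i\;u)\redstar C^{m^{i+1}}[u]$. In particular
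$(F_d\;I)\redstar C^N[I]$, where $N=m^{d+1}$.

Write $u\,I^k$ for $u$ applied successively to $k$ arguments $I$. Then
$k$ steps of (com2) give
$$C[u]\,I^{k-1}\ =\ (\lt{I}{x}{u})\,I^k\ \redstar\ \lt{I}{x}{(u\,I^k)}.$$
Starting from $C^N[I]$, do this for $k=1,\dots,N$ in turn, with
$u=C^{N-k}[I]$, each time under the $k-1$ \emph{let} expressions already
moved out. This takes $N(N+1)/2\geq m^{2(d+1)}/2$ steps. \qed
\end{proof}

\section{Conclusion and future work}\label{conclusion}

We have obtained two things for soft lambda-calculus:
\begin{itemize}
\item The polytime reduction theorem follows from a single count on the
expanded term, which treats computation steps and commutations alike.
\item The worst-case length of reductions at depth $d$ grows with degree
exactly $2(d+1)$, where the original bound had degree $3(d+1)$.
\end{itemize}
The terms of Section~\ref{example} are untyped, and their long
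reductions go through \emph{let} expressions that can never be
eliminated. We have not examined whether the same degree is reached by
terms typable in Soft affine logic.

\end{document}
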